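\documentclass{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}[1]{\mathcal{C}(#1)}
\newcommand{\M}[1]{\mathcal{M}(#1)}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\Box$\par\vspace{.12in}}

\begin{document}

\title{The finite groups with simply connected coset poset}
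\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite groups whose coset poset is simply connected, answering a question
of K.~S.~Brown. The only groups for which simple connectivity fails are the $p$-groups on at
most two generators and one explicit family of groups of order $p^aq^b$. In particular, every
finite non-solvable group has a simply connected coset poset. The classification extends to
residually finite groups.

We also give a lower bound for the connectivity of the coset poset of any finite group in terms
of its chief factors, and deduce a homological characterization of solvability.
\end{abstract}

\section{Introduction}\label{intro}

Topological terms applied to a poset will always refer to its order complex; the general facts
we need can be found in~\cite{Bjorner}. The \emph{coset poset} $\C{G}$ of a group $G$ consists
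of the left cosets of the proper subgroups of $G$, under inclusion. Brown~\cite{Brown} used it
to interpret the value at $-1$ of the probabilistic zeta function, and raised several questions
about its homotopy type. His Question~4, on contractibility, has been settled: for finite $G$,
Shareshian and Woodroofe~\cite{SW} proved that $\C{G}$ is never contractible, and with
Guralnick~\cite{GSW} that it is never rationally acyclic. Bux and Welsch~\cite{BW} studied
contractibility for infinite groups.

Brown's Question~3 asks for the finite groups $G$ such that $\C{G}$ is simply connected. His own
results decide the solvable case. The closest earlier work on the remaining groups is that of
Ramras~\cite{Ramras}, who proved simple connectivity for groups needing more than two generators,
for most direct and semi-direct products, for $S_n$ with $n>3$, and for the two simple groups
$A_5$ and $PSL_2(\F_7)$. He also asked for a non-solvable finite group whose coset poset is not
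simply connected~\cite[Problem 4.2]{Ramras}. We show that there is none, and answer Brown's
question in full.

\begin{definition}\label{exceptional}
A finite group $G$ is \emph{exceptional} if either
\begin{itemize}
\item[(E1)] $G$ is a $p$-group which can be generated by at most two elements; or
\item[(E2)] $G=Q\rtimes C$, where $Q$ is a non-trivial $q$-group, $C$ is a non-trivial cyclic
$p$-group, $p\neq q$, and $C$ acts irreducibly on $Q/\Phi(Q)$.
\end{itemize}
Here $p$ and $q$ are primes and $\Phi$ denotes the Frattini subgroup.
\end{definition}

Our results are the following.
\begin{enumerate}
\item Every finite non-abelian simple group has a simply connected coset poset
(Theorem~\ref{simple}).
\item For a finite group $G$, the poset $\C{G}$ is simply connected if and only if $G$ is not
exceptional (Theorem~\ref{main}). A corresponding statement holds for all residually finite groups
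(Corollary~\ref{res-finite}).
\item We assign to each chief factor of a finite group $G$ a weight $0$, $1$, $2$ or $3$. If the
weights in a chief series add up to $w$, then $\C{G}$ is $(w-2)$-connected (Theorem~\ref{weights}).
None of the four values can be increased (Proposition~\ref{sharp}).
\item If a chief series of the finite group $G$ has $d$ non-Frattini factors, then $G$ is solvable
if and only if $\tilde H_{d-1}(\C{G})\neq 0$ (Corollary~\ref{criterion}).
\item Every finite group is the free product of its exceptional subgroups, amalgamated along
their intersections (Corollary~\ref{amalgam}).
\end{enumerate}

We build on two results of Brown~\cite[Propositions 10 and 11]{Brown}; for the form given here
see~\cite[Lemma 3.7 and Theorem 1.1]{Ramras}. For $N\normal G$, let $\C{G,N}$ be the poset of
cosets $xH\in\C{G}$ with $HN=G$.

\begin{theorem}[Brown]\label{join}
For any group $G$ and any $N\normal G$, the poset $\C{G}$ is homotopy equivalent to the join
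$\C{G/N}*\C{G,N}$.
\end{theorem}

\begin{theorem}[Brown]\label{solvable}
Let $1=N_0<\dots<N_k=G$ be a chief series of a finite solvable group. Suppose that $N_i/N_{i-1}$
has $c_i$ complements in $G/N_{i-1}$, and that exactly $d$ of the $c_i$ are non-zero. Then $\C{G}$
has the homotopy type of a bouquet of $\prod_{c_i\neq0}\bigl(c_i|N_i/N_{i-1}|-1\bigr)$ spheres of
dimension $d-1$.
\end{theorem}

In Section~\ref{local} we translate simple connectivity into a statement about maps from $G$ to
other groups. Section~\ref{involutions} treats the simple groups. The key point is that two
involutions always generate a proper subgroup. This forces the involutions to generate a central
extension of $G$ inside the amalgam of all proper subgroups, and we show that they generate the
whole amalgam. Section~\ref{supplements} determines the components of $\C{G,N}$ for a non-abelian
minimal normal subgroup $N$. These results are combined in Section~\ref{connectivity}, and
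Section~\ref{sharpness} compares our bound with the true connectivity.

Besides the Odd Order Theorem, we use three consequences of the classification of the finite simple
groups: Theorems~\ref{FF} and~\ref{XZ} below, and the solvability of the outer automorphism group
of a finite simple group.

We use the following conventions. Every space is $(-2)$-connected, and $(-1)$-connected means
non-empty. Connected spaces are non-empty, and simply connected spaces are connected. The join of
an $(a-2)$-connected complex and a $(b-2)$-connected complex is then
$(a+b-2)$-connected~\cite{Milnor}. A chief factor $M/N$ of $G$ is \emph{Frattini} if it lies in
$\Phi(G/N)$. We write $x^g=g^{-1}xg$. Standard facts about transfer and coprime action are
in~\cite{Isaacs}.

\section{Local Homomorphisms}\label{local}

In this section $G$ is a non-cyclic group. Let $\M{G}$ be the complex whose simplices are the finite
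subsets of $G$ lying in a proper coset. It is homotopy equivalent to $\C{G}$, and any two of its
vertices span an edge. Taking the edges at the vertex $1$ as a spanning tree gives the
\emph{standard presentation} of $\pi_1(\C{G})$; see~\cite[Lemmas 2.2 and 2.7]{Ramras}. It has
generators $e(x,y)$ for $x,y\in G$, and relations
\begin{equation}\label{relations}
e(1,x)=1,\qquad e(x,y)\,e(y,z)=e(x,z)\ \text{ whenever }\gen{x^{-1}y,\,y^{-1}z}\neq G .
\end{equation}

\begin{definition}
A map $f$ from $G$ to a group $\Gamma$ is a \emph{local homomorphism} if its restriction to every
proper subgroup of $G$ is a homomorphism.
\end{definition}

Abels and Holz~\cite[Theorem 2.4]{AH} proved that the cosets of a family of subgroups have a simply
connected nerve exactly when $G$ is the amalgam of the family along its intersections. The next
lemma is a case of their theorem, and we include the short proof.

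\begin{lemma}\label{AH}
The poset $\C{G}$ is simply connected if and only if every local homomorphism defined on $G$ is a
homomorphism.
\end{lemma}
\pf Put $\pi=\pi_1(\C{G})$. If $f:G\to\Gamma$ is a local homomorphism, then the elements
$f(x)f(x^{-1}y)f(y)^{-1}$ satisfy the relations~(\ref{relations}). If $\pi=1$ they are therefore
all trivial, and $f$ is a homomorphism.

For the converse, let $\Gamma$ be the group of permutations of $G\times\pi$, acting on the right.
Let $f(g)\in\Gamma$ send $(x,\gamma)$ to $(xg,\gamma\, e(x,xg))$. By~(\ref{relations}), $f$ is a
local homomorphism. If it is a homomorphism, then applying $f(g)f(h)=f(gh)$ to $(1,1)$ gives
$e(g,gh)=1$ for all $g,h\in G$. Hence $\pi=1$.
\done

\section{Involutions and Simple Groups}\label{involutions}

Throughout this section, $G$ is a finite non-abelian simple group. By the Odd Order
Theorem~\cite{FT} it contains involutions, and so it is generated by them. Any two involutions
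generate a dihedral group, which is a proper subgroup of $G$.

\subsection{Closed Subsets}

\begin{definition}
A subset $S\subset G$ is \emph{closed} if it is invariant under conjugation and $S\cap H$ is a
subgroup for every proper subgroup $H$ of $G$.
\end{definition}

Note that $S\cap H$ is then normal in $H$. We will show that a closed set containing the involutions
is all of $G$, using two known theorems.

A subgroup $T$ of a Sylow subgroup $P$ is \emph{strongly closed} if $T^g\cap P\leqs T$ for all
$g\in G$. These subgroups were classified by Foote~\cite{Foote} for $p=2$, and by Flores and Foote
for odd $p$. For simple groups, the result~\cite[Theorems 1.1 and 1.2]{FF} gives the following.

\begin{theorem}[Foote, Flores--Foote]\label{FF}
Let $P$ be a Sylow $p$-subgroup of $G$, and let $T$ be strongly closed with $1<T<P$. Then one of the
following holds.
\begin{enumerate}
\item $p$ is odd, $P$ is homocyclic abelian, and $T$ is homocyclic of the same rank and smaller
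exponent.
\item $T$ is $Z(P)$ or $[P,P]$, and either $G$ is $PSU_3(q)$, $Sz(q)$ or ${}^2G_2(q)$ with $q$ a
power of $p$, or $(G,p)=(J_3,3)$.
\item $|T|=p$, and $(G,p)$ is one of $(G_2(q),3)$ with $3\nmid q$, $(J_2,3)$, $(HS,5)$, $(McL,5)$,
$(Co_2,5)$, $(Co_3,5)$, $(J_4,11)$.
\end{enumerate}
\end{theorem}

In every case $T\leqs\Phi(P)$. In the first case $T$ consists of $p$th powers. In the second, the
Sylow subgroups in question satisfy $Z(P)\leqs[P,P]$. In the third, $P$ is non-abelian with center
of order $p$: it is a Sylow $3$-subgroup of $SL_3(q)$ or $SU_3(q)$, or is extraspecial of order
$p^3$. Since $T\normal P$, we get $T=Z(P)\leqs[P,P]$.

The second theorem is~\cite[Theorem 3.1]{XZ}, again specialized to simple groups. It extends work of
Guralnick, Navarro and Tiep~\cite{GNT}.

\begin{theorem}[Xu--Zhou]\label{XZ}
Let $P$ be a Sylow $p$-subgroup of $G$, with $p$ odd. If $N_G(P)/PC_G(P)$ has odd order, then either
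$P$ is cyclic or $G\cong PSL_2(\F_q)$, where $q$ is a power of $p$ and $q\equiv3\pmod 4$.
\end{theorem}

\begin{proposition}\label{closure}
If a closed subset $S\subset G$ contains every involution, then $S=G$.
\end{proposition}
\pf Suppose that $S\neq G$. Each $g\in G$ is a product of elements of prime-power order in the
proper subgroup $\gen{g}$, so some element of prime-power order is missing from $S$. Let $p$ be the
least prime for which a $p$-element is missing, and let $P$ be a Sylow $p$-subgroup. Then
$T=S\cap P$ is a strongly closed proper subgroup of $P$. Hence $T\leqs\Phi(P)$, either because $T=1$
or by Theorem~\ref{FF}.

The group $N_G(P)$ is proper, so $S\cap N_G(P)$ is a normal subgroup of it. For $x\in S\cap N_G(P)$
we therefore have $[P,x]\leqs S\cap P\leqs\Phi(P)$. An automorphism of $P$ of order prime to $p$
which is trivial on $P/\Phi(P)$ is trivial. Thus
\begin{equation}\label{centralize}
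\text{every element of $S\cap N_G(P)$ of order prime to $p$ centralizes $P$.}
\end{equation}
Let $A=N_G(P)/PC_G(P)$. By~(\ref{centralize}) and the choice of $p$, every prime divisor of $|A|$ is
greater than $p$.

If $P$ is cyclic, then $|A|$ divides $p-1$, so $A=1$. Burnside's transfer theorem then gives $G$ a
normal $p$-complement, which is impossible. So $P$ is not cyclic. If $p$ is odd, Theorem~\ref{XZ}
now shows that $G=PSL_2(\F_q)$ with $q\geqs7$ a power of $p$. If $p=2$, then $T\neq1$ because $S$
contains the involutions, and Theorem~\ref{FF} shows that $G$ is $PSU_3(q)$ or $Sz(q)$ with
$q\geqs4$ a power of $2$.

In each of these three cases there is an element $h\in N_G(P)$, of order dividing $q-1$, which does
not centralize $P$ and is inverted by an involution $s$. Let $\lambda$ generate $\F_q^*$, so that
$\lambda^2\neq1$.
\begin{itemize}
\item In $PSL_2(\F_q)$, take $P$ upper unitriangular, $h={\rm diag}(\lambda,\lambda^{-1})$ and
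$s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $h$ acts on $P$ as
multiplication by $\lambda^{\pm2}$.
\item In $PSU_3(q)$, defined by the antidiagonal Hermitian form, take $P$ upper unitriangular and
$h={\rm diag}(\lambda,1,\lambda^{-1})$, and let $s$ be the antidiagonal permutation matrix. Then $h$
acts on $Z(P)$ as multiplication by $\lambda^{\pm2}$.
\item In $Sz(q)$, the group $N_G(P)$ is a Frobenius group with cyclic complement $\gen{h}$ of order
$q-1$, and $N_G(\gen{h})$ is dihedral of order $2(q-1)$~\cite{Suzuki}.
\end{itemize}
The involutions $s$ and $sh$ generate a proper subgroup containing $h$. So $h\in S$,
contradicting~(\ref{centralize}).
\done

\subsection{The Coset Poset of a Simple Group}

\begin{theorem}\label{simple}
If $G$ is a finite non-abelian simple group, then $\C{G}$ is simply connected.
\end{theorem}
\pf Let $U$ be the group with a generator $[g]$ for each $g\in G$, and with relations $[g][h]=[gh]$
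whenever $\gen{g,h}\neq G$. The map $g\mapsto[g]$ is a local homomorphism, and every local
homomorphism is the composite of this one with a homomorphism defined on $U$. Let
$\epsilon:U\to G$ be the epimorphism $[g]\mapsto g$, and let $K$ be its kernel. By Lemma~\ref{AH} it
is enough to prove that $K=1$. Note that each $x\in G$ defines an automorphism $\alpha_x$ of $U$ by
$\alpha_x[g]=[xgx^{-1}]$.

\vspace{.06in}
{\bf Step 1: $U$ is generated by the $[t]$ with $t$ an involution.}
Let $U_0$ be the subgroup which these elements generate, and let $S=\{g\in G:[g]\in U_0\}$. Each
$\alpha_x$ preserves $U_0$, so $S$ is invariant under conjugation. If $H$ is a proper subgroup, then
$S\cap H$ is the preimage of $U_0$ under a homomorphism $H\to U$. So $S$ is closed, and
Proposition~\ref{closure} gives $S=G$. Hence $U_0=U$.

\vspace{.06in}
{\bf Step 2: $K$ is central.}
If $s$ and $t$ are involutions, then $\gen{s,t}\neq G$, and so $[s][t][s]^{-1}=[sts^{-1}]$. By
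Step~1, conjugation by $[s]$ agrees with $\alpha_s$ on all of $U$. Applying Step~1 again, we find
that
\begin{equation}\label{equivariant}
u[g]u^{-1}=[\epsilon(u)\,g\,\epsilon(u)^{-1}]\qquad\text{for all }u\in U,\ g\in G.
\end{equation}
In particular, the elements of $K$ commute with every generator of $U$.

\vspace{.06in}
{\bf Step 3: $U$ is perfect.}
Let $\theta(g)$ be the image of $[g]$ in $U/[U,U]$. By~(\ref{equivariant}), $\theta$ is constant on
the conjugacy classes of $G$. Its restriction to a Sylow $2$-subgroup $P$ is thus a homomorphism
which kills $x^{-1}y$ whenever $x,y\in P$ are conjugate in $G$. By the Focal Subgroup Theorem, these
elements generate $P\cap[G,G]=P$. So $\theta$ is trivial on every involution, and $U=[U,U]$ by
Step~1.

\vspace{.06in}
{\bf Step 4: $K=1$.}
Let $P$ be any Sylow subgroup of $G$. The elements $[x]$ with $x\in P$ form a subgroup $[P]$ which
$\epsilon$ maps isomorphically onto $P$. By Step~2, $\epsilon^{-1}(P)=K\times[P]$. This subgroup has
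index $(G:P)$ in $U$, and its projection onto the abelian group $K$ induces a transfer homomorphism
$\tau:U\to K$. Since $K$ is central, $\tau(k)=k^{(G:P)}$ for $k\in K$. But $\tau$ is trivial by
Step~3. So the exponent of $K$ divides the index of every Sylow subgroup of $G$, and $K=1$.
\done

\begin{remark}
For a small group, Proposition~\ref{closure} can be checked by hand. In $A_5$ every element lies in a
dihedral subgroup. In $PSL_2(\F_7)$ the elements of order $3$ and $4$ lie in copies of $S_4$, which
is generated by involutions, and those of order $7$ lie in copies of $\Z/7\rtimes\Z/3$, which is
generated by elements of order $3$. This recovers the two cases in~\cite[Section 5]{Ramras} without
the classification.
\end{remark}

\section{Supplements to a Minimal Normal Subgroup}\label{supplements}

In this section $G$ is a finite group and $N$ is a non-abelian minimal normal subgroup. Let
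$\mS(G,N)$ be the poset of proper subgroups $H$ with $HN=G$. The group $G$ acts on it by conjugation.
By a \emph{Sylow normalizer} we mean a subgroup $N_G(R)$, where $R$ is a non-trivial Sylow subgroup
of $N$. The Frattini argument shows that these belong to $\mS(G,N)$.

\begin{definition}
A \emph{maximal complement} to a minimal normal subgroup of $G$ is a complement which is a maximal
subgroup of $G$.
\end{definition}

A maximal complement to $N$ is an isolated point of $\mS(G,N)$, and its cosets are isolated points
of $\C{G,N}$. We will see that this is the only way in which $\C{G,N}$ can be disconnected.

\begin{lemma}\label{climb}
Let $N\leqs M\normal G$, where $M/N$ is a (possibly trivial) $p$-group and $M$ has no non-trivial
normal $p$-subgroup. If $H\in\mS(G,N)$ and $p$ divides $|H\cap M|$, then the component of $H$ in
$\mS(G,N)$ contains $N_G(P)$ for some Sylow $p$-subgroup $P$ of $M$.
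\end{lemma}
\pf Let $Q\neq1$ be a Sylow $p$-subgroup of $H\cap M$. Then $H\cap M=(H\cap N)Q$, and the Frattini
argument gives $H=(H\cap N)N_H(Q)$. Hence $N_H(Q)N=G$. Also $N_G(Q)\neq G$, by the hypothesis on $M$.
So
$$H\geqs N_H(Q)\leqs N_G(Q)$$
is a path in $\mS(G,N)$. If $Q$ is not a Sylow subgroup of $M$, then the Sylow $p$-subgroups of
$N_G(Q)\cap M$ are larger than $Q$, and we repeat the argument with $N_G(Q)$ in place of $H$.
\done

\begin{lemma}\label{stabilizer}
Let $\mT$ be a $G$-invariant union of components of $\mS(G,N)$ which contains the Sylow normalizers.
If $G$ is transitive on the components of $\mT$, then $\mT$ is connected, and so is the poset of
cosets of members of $\mT$.
\end{lemma}
\pf Let $K$ be the stabilizer of a component $\mT_0$. A subgroup is fixed under conjugation by its
own elements, so $K$ contains every member of $\mT_0$. By transitivity, $\mT_0$ contains a Sylow
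normalizer for each prime dividing $|N|$. Hence $K$ contains $N$ as well as a supplement to $N$.
So $K=G$, and $\mT=\mT_0$.

The poset of cosets is the union of the connected posets $\{xH:H\in\mT\}$, for $x\in G$. Left
translation is therefore transitive on its components. The stabilizer of the component containing
$\mT$ contains every member of $\mT$, and so it equals $G$ as before.
\done

\begin{proposition}\label{components}
The cosets in $\C{G,N}$ which are not cosets of maximal complements form a connected poset.
\end{proposition}
\pf Write $N=T_1\times\dots\times T_k$ with the $T_i$ simple. Put $T=T_1$ and $X=N_G(T)/C_G(T)$, and
identify $T$ with its image in $X$, so that $T\leqs X\leqs{\rm Aut}(T)$.

We first show that $\mS(X,T)$ is connected. If $X=T$, the trivial subgroup is its least element.
Otherwise, since ${\rm Out}(T)$ is solvable, $X/T$ has a non-trivial normal $p$-subgroup $M/T$ for
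some prime $p$. As $C_X(T)=1$, the group $M$ has no non-trivial normal $p$-subgroup. Every
$Y\in\mS(X,T)$ satisfies $(Y\cap M)T=M$, so Lemma~\ref{climb} applies to it. By Sylow's theorem $X$
is transitive on the components of $\mS(X,T)$, and Lemma~\ref{stabilizer} shows that there is only
one.

Next we pass from $X$ to $G$ by a standard construction (compare~\cite{GK}). Choose $g_i\in G$ with
$T^{g_i}=T_i$, and define $i\cdot g$ by $T_i^g=T_{i\cdot g}$. Let $c(i,g)$ be the image in $X$ of
$g_i\,g\,g_{i\cdot g}^{-1}\in N_G(T)$. Then $c(i,gh)=c(i,g)\,c(i\cdot g,h)$, so for $Y\in\mS(X,T)$
the set
$$\hat Y=\{g\in G: c(i,g)\in Y\text{ for all }i\}$$
is a subgroup. The map $n\mapsto(c(1,n),\dots,c(k,n))$ is an isomorphism $N\to T^k$. Since $Y$ does
not contain $T$, it follows that $\hat Y$ does not contain $N$. Since $X=TY$ and
$c(i,ng)=c(i,n)c(i,g)$, it also follows that each $g\in G$ has a multiple $ng\in\hat Y$ with $n\in N$.
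Thus $Y\mapsto\hat Y$ is an order-preserving map $\mS(X,T)\to\mS(G,N)$, and its image lies in a single
component $\mT_0$.

If $R$ is a non-trivial Sylow subgroup of $T$ and $Y=N_X(R)$, then $\hat Y$ normalizes the Sylow
subgroup $R^{g_1}\times\dots\times R^{g_k}$ of $N$. So $\mT_0$ contains a Sylow normalizer for every
prime dividing $|N|$.

Finally, let $\mT$ be $\mS(G,N)$ with the maximal complements removed. Each $H\in\mT$ lies in a member
of $\mT$ which meets $N$ non-trivially: take $H$ itself, or a maximal subgroup above $H$ if
$H\cap N=1$. By Lemma~\ref{climb} with $M=N$, the component of $H$ contains a Sylow normalizer, and so
it is conjugate to $\mT_0$. Lemma~\ref{stabilizer} completes the proof.
\done

We record a well-known situation in which there are no maximal complements.

\begin{lemma}\label{no-complement}
If $G/N$ is solvable, then $N$ has no maximal complement.
\end{lemma}
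\pf Suppose that $H$ is one. After factoring out the core of $H$, we may assume that $H$ contains no
non-trivial normal subgroup of $G$. We have $H\neq1$, since $|G|$ is not prime. Let $A$ be a minimal
normal subgroup of the solvable group $H$; it is a $p$-group for some $p$. Then $N_G(A)=H$, so
$C_N(A)=1$, and hence $|N|\equiv1\pmod p$. Let $r$ be a prime dividing $|N|$. By coprime action,
$A$-invariant Sylow $r$-subgroups of $N$ exist and are conjugate under $C_N(A)$. So there is exactly
one, say $R$, and $H$ normalizes it. Now $H<RH<G$, a contradiction.
\done

When $N$ is a direct factor, Theorem~\ref{simple} gives one more degree of connectivity.

\begin{lemma}\label{direct}
If $G=N\times D$ and $N$ has no maximal complement, then $\C{G,N}\simeq\C{N}$. In particular,
$\C{G,N}$ is simply connected.
\end{lemma}
\pf Let $H\in\mS(G,N)$, and let $L$ be a maximal subgroup containing $H$. If $HD=G$, then $L\cap N$ is
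normalized by $LD=G$, so it is trivial and $L$ is a maximal complement. Hence $HD\neq G$. The map
$xH\mapsto xHD$ is therefore an increasing poset map from $\C{G,N}$ to itself, and so it is a homotopy
equivalence onto its image~\cite[Corollary 10.12]{Bjorner}. The image consists of the cosets of the
proper subgroups containing $D$, and is isomorphic to $\C{N}$. A minimal normal subgroup which is a
direct factor is simple, so Theorem~\ref{simple} applies.
\done

\section{Connectivity of the Coset Poset}\label{connectivity}

We can now treat an arbitrary finite group. Recall that an abelian minimal normal subgroup is
complemented by any maximal subgroup which does not contain it.

\begin{definition}
Let $N$ be a minimal normal subgroup of a finite group $G$. The \emph{weight} of $N$ in $G$ is $0$ if
$N\leqs\Phi(G)$, and $1$ if $N$ has a maximal complement. In the remaining cases $N$ is non-abelian,
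and its weight is $3$ if it is a direct factor of $G$ and $2$ if it is not. The weight of a chief
factor $M/N$ of $G$ is its weight in $G/N$.
\end{definition}

\begin{theorem}\label{weights}
Let $G$ be a finite group, and let $w$ be the sum of the weights of the factors in a chief series
for $G$. Then $\C{G}$ is $(w-2)$-connected.
\end{theorem}
\pf Let the series be $1=N_0<\dots<N_k=G$, and let $w_i$ be the weight of $N_i/N_{i-1}$. Repeated use
of Theorem~\ref{join} gives
\begin{equation}\label{decomposition}
\C{G}\simeq X_1*\dots*X_k,\qquad X_i=\C{G/N_{i-1},\,N_i/N_{i-1}}.
\end{equation}
If $w_i=0$ then $X_i$ is empty, and if $w_i=1$ it is non-empty. If $w_i=2$ it is connected by
Proposition~\ref{components}, and if $w_i=3$ it is simply connected by Lemma~\ref{direct}. So $X_i$ is
always $(w_i-2)$-connected, and the join is $(w-2)$-connected.
\done

If the series has $d$ non-Frattini factors, then~(\ref{decomposition}) by itself shows that $\C{G}$ is
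$(d-2)$-connected. That estimate turns out to be exact only for solvable groups.

\begin{corollary}\label{criterion}
Suppose that a chief series of the finite group $G$ has $d$ non-Frattini factors. If $G$ is not
solvable, then $\C{G}$ is $(d-1)$-connected. Consequently, $G$ is solvable if and only if
$\tilde H_{d-1}(\C{G})\neq0$.
\end{corollary}
\pf If $G$ is not solvable, its highest non-abelian factor has weight at least $2$ by
Lemma~\ref{no-complement}, so $w\geqs d+1$. If $G$ is solvable, the non-Frattini factors are the
complemented ones, and the number of spheres in Theorem~\ref{solvable} is positive.
\done

We come to the answer to Brown's question.

\begin{theorem}\label{main}
Let $G$ be a finite group. Then $\C{G}$ is simply connected if and only if $G$ is not exceptional. In
particular, $\C{G}$ is simply connected if $G$ is not solvable, or if $|G|$ has at least three distinct
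prime divisors.
\end{theorem}
\pf Suppose first that $G$ is not solvable, and fix a chief series. If the top factor is non-abelian,
it has weight $3$. Otherwise it has weight $1$, and the highest non-abelian factor has weight at least
$2$ by Lemma~\ref{no-complement}. In both cases $w\geqs3$, so $\C{G}$ is simply connected by
Theorem~\ref{weights}.

Now let $G$ be solvable, and let $d(G)$ be its number of non-Frattini chief factors. By
Theorem~\ref{solvable}, this number does not depend on the series, and $\C{G}$ is simply connected
exactly when $d(G)\geqs3$. We must show that $d(G)\leqs2$ if and only if $G$ is exceptional.

If $G$ is a $p$-group, then $d(G)$ is its minimal number of generators. Suppose that $G=Q\rtimes C$,
with $Q$ a $q$-group, $C$ a $p$-group and $p\neq q$. Then $\Phi(Q)\leqs\Phi(G)$, and Maschke's theorem
shows that $d(G)-d(C)$ is the composition length of the $\F_qC$-module $Q/\Phi(Q)$. So the claim holds
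for groups of these two forms. It remains to show that every solvable $G$ with $d(G)\leqs2$ has one of
these forms.

If $d(G)\leqs1$, then $G$ is trivial or cyclic of prime-power order, since $\C{G}$ is connected in all
other cases~\cite[Proposition 14]{Brown}. Let $d(G)=2$, and let $F/\Phi(G)$ be a minimal normal subgroup
of $G/\Phi(G)$, say a $q$-group. It is a non-Frattini factor, so $d(G/F)=1$. If $Q$ is a Sylow
$q$-subgroup of $F$, then $F=Q\Phi(G)$, and the Frattini argument gives $G=N_G(Q)\Phi(G)$. Thus
$Q\normal G$. Since $F/Q\leqs\Phi(G/Q)$, we have $d(G/Q)=1$, so $G/Q$ is a cyclic $p$-group for some $p$.
If $p=q$ then $G$ is a $p$-group, and otherwise $G=Q\rtimes C$ for a Sylow $p$-subgroup $C$.
\done

\begin{remark}
Together with Theorem~\ref{solvable}, this determines $\pi_1(\C{G})$ for every finite group with
connected coset poset, and shows that it is always free. Its rank is $(p-1)(p^2-1)$ for a non-cyclic
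group of type (E1), $(p-1)(q-1)$ for a cyclic group of type (E2), $(p-1)(|Q/\Phi(Q)|^2-1)$ for a
non-cyclic group of type (E2), and zero otherwise.
\end{remark}

The theorem has a purely algebraic consequence: a finite group is the amalgam of its exceptional
subgroups. By the theorem of Abels and Holz, no non-trivial exceptional group is the amalgam of its
proper subgroups, so none can be dropped from this statement.

\begin{corollary}\label{amalgam}
Let $G$ be a finite group and $\Gamma$ any group. Suppose that homomorphisms $f_E:E\to\Gamma$ are given
for the exceptional subgroups $E\leqs G$, and that any two agree where both are defined. Then they
extend to a unique homomorphism $G\to\Gamma$.
\end{corollary}
\pf Uniqueness is clear, since cyclic groups of prime-power order are exceptional. For existence we
induct on $|G|$, and may assume that $G$ is not exceptional. Each proper subgroup $H$ carries a unique
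homomorphism $f_H$ extending the $f_E$ with $E\leqs H$. By uniqueness, the $f_H$ agree on intersections.
If $G$ is not cyclic, they define a local homomorphism on $G$, and this is a homomorphism by
Theorem~\ref{main} and Lemma~\ref{AH}. If $G$ is cyclic, its order has at least three prime divisors, so
any two Sylow subgroups lie in a common proper subgroup. Their images in $\Gamma$ therefore commute, and
the product of the maps on the Sylow subgroups is the required extension.
\done

Infinite simple groups can have coset posets which are not simply connected~\cite[Section 4]{Ramras}.
For residually finite groups, however, the classification persists.

\begin{corollary}\label{res-finite}
Let $G$ be residually finite. Then $\C{G}$ fails to be simply connected if and only if $G$ is finitely
generated and $G/\Phi(G)$ is a finite exceptional group.
\end{corollary}
\pf If $G$ is not finitely generated, then $\C{G}$ is contractible~\cite[Remark 2.4]{Ramras}. So let $G$
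be finitely generated. Every proper subgroup lies in a maximal one, and hence $\C{G,N}$ is empty exactly
when $N\leqs\Phi(G)$. Theorem~\ref{join} gives $\C{G}\simeq\C{G/\Phi(G)}$, so Theorem~\ref{main} settles
the case in which $G/\Phi(G)$ is finite.

Suppose that $G/\Phi(G)$ is infinite. If $G$ is non-abelian it has a non-abelian finite quotient $G/N$,
and if $G$ is abelian it has a quotient $G/N\cong\Z/6$. In either case $\C{G/N}$ is connected. Also
$\C{G,N}$ is non-empty, because $N$ has finite index and $\Phi(G)$ does not. Their join is simply
connected.
\done

\section{Sharpness of the Bound}\label{sharpness}

We close by comparing Theorem~\ref{weights} with the actual connectivity of $\C{G}$. The groups in the
next proposition have chief factors of all four weights, so none of the weights can be raised.

\begin{proposition}\label{sharp}
Let $R$ be a solvable normal subgroup of a finite group $G$, and suppose that $G/R$ is $S_5$ or $A_5^k$
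for some $k\geqs0$. Let $w$ be computed from a chief series through $R$. Then
$\tilde H_{w-1}(\C{G};\Q)\neq0$.
\end{proposition}
\pf By the K\"unneth formula for joins, it suffices to show that $\tilde H_{w_i-1}(X_i;\Q)\neq0$ for
each term in~(\ref{decomposition}). This is clear if $w_i=0$, when $X_i$ is empty, and if $w_i=1$, when
$X_i$ has at least two isolated points. All the factors within $R$ are of these kinds. So are the factors
of $A_5^k$ below the top one, since the graph of an epimorphism $D\to A_5$ is a maximal complement to
$A_5$ in $A_5\times D$. The top factor of $A_5^k$ contributes $\C{A_5}$, which has the homotopy type of a
bouquet of $1560$ two-spheres~\cite[Proposition 5.4]{Ramras}.

The factors of $S_5$ have weights $1$ and $2$, so it remains to find a non-zero class in
$H_1(\C{S_5,A_5};\Q)$. Let $B_1,B_2,B_3$ be the stabilizers of three points under the sharply
$3$-transitive action of $S_5\cong PGL_2(\F_5)$ on six points. They are maximal subgroups of order $20$.
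For $i\neq j$, the group $B_i\cap B_j$ is cyclic of order $4$, so it is a minimal supplement to $A_5$, and
it has prime index in $B_i$. Hence no edge of the hexagon
$$B_1>B_1\cap B_2<B_2>B_2\cap B_3<B_3>B_3\cap B_1<B_1$$
lies in a $2$-simplex of $\C{S_5,A_5}$, and the hexagon is not a boundary.
\done

One might hope that the connectivity always equals $w-2$. This fails even for simple groups, where $w=3$,
as the following application of Theorem~\ref{main} shows.

\begin{proposition}\label{alternating}
If $n$ has at least three distinct prime divisors, then $\C{A_n}$ is $2$-connected.
\end{proposition}
\pf We repeatedly use the fact that a union of two $m$-connected complexes with $(m-1)$-connected
intersection is $m$-connected.

For any $n\geqs2$, let $\Pi_n$ be the poset of partitions of $\{1,\dots,n\}$ with at least two blocks,
ordered by refinement. Given a non-empty set $E$ of pairs $\{i,j\}$, let $\Pi_n(E)$ consist of the
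partitions in which some pair from $E$ lies within a block. Then $\Pi_n(E)$ is $(n-4)$-connected, by
induction on $n$ and $|E|$. Indeed, there is nothing to prove for $n=2$, and for $n\geqs3$ the poset
$\Pi_n(\{e\})$ is a cone. If $|E|>1$ and $e\in E$, then $\Pi_n(E)$ is the union of $\Pi_n(E-\{e\})$ and
$\Pi_n(\{e\})$. Merging the two points of $e$ identifies their intersection with $\Pi_{n-1}(E')$ for some
non-empty $E'$.

Let $Y_\sigma\leqs S_n$ be the Young subgroup of $\sigma\in\Pi_n$, and let $\mY$ be the poset of all cosets
$gY_\sigma$. (This is a poset of vector partitions, whose topology is known from~\cite{Sagan}; we argue
directly.) It is the union of the cones $\mY_{\geqs\{g\}}\cong\Pi_n$, which we add in the lexicographic
order on $S_n$. The coset $gY_\sigma$ contains a permutation earlier than $g$ exactly when $g$ fails to be
increasing on some block of $\sigma$. So for $g\neq1$ the new cone meets the earlier ones in $\Pi_n(E)$,
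where $E$ is the set of inversions of $g$. Hence $\mY$ is $(n-3)$-connected.

Now let $n$ be as in the statement, so that $n\geqs30$. Form $\mY'$ by deleting from $\mY$ the singletons
$\{g\}$ with $g$ odd. The link of each is $\Pi_n(E)$ with $E$ the set of all pairs, and this is
$2$-connected. So the deletion does not change $\pi_i$ for $i\leqs2$, and $\mY'$ is $2$-connected.

Let $\mI\subset\C{A_n}$ consist of the cosets of the intransitive subgroups. Map $xH\in\mI$ to
$xY_\sigma\in\mY'$, where $\sigma$ is the partition into orbits of $H$. For $Z\in\mY'$, the preimage of
$\mY'_{\leqs Z}$ has the greatest element $Z\cap A_n$. By Quillen's fiber lemma~\cite[Theorem 10.5]{Bjorner},
$\mI\simeq\mY'$.

Finally, $\C{A_n}$ is obtained from $\mI$ by adding the cosets $xH$ of the proper transitive subgroups, in
order of increasing size. Each addition cones off a copy of $\C{H}$. As $n$ divides $|H|$,
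Theorem~\ref{main} shows that $\C{H}$ is simply connected. So each addition preserves $2$-connectivity.
\done

Thus Theorem~\ref{weights} decides simple connectivity in every case, but it does not always give the exact
connectivity. We leave the following open.

\begin{question}
Which finite simple groups have a $2$-connected coset poset? Is the connectivity of $\C{G}$ unbounded as $G$
ranges over the finite simple groups?
\end{question}

\end{document}
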